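\documentclass[12pt]{iopart}

\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Competition in natural time and $1/f^a$ noise]{Competition in natural time: the $1/f$ law as a lower bound, and all the spectra above it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the natural time model of Varotsos, Sarlis and Skordas, each new random number eliminates the smaller numbers still present, and the number of survivors was found numerically to exhibit $1/f^a$ noise with $a$ near unity. Here we obtain the exact power spectrum when the competitors are drawn from an arbitrary distribution and compared by an arbitrary partial order. It is an explicit positive superposition of Lorentzians. The original model turns out to be extremal: no competition rule has smaller fluctuations at any time lag, or a spectrum asymptotically below its $1/f$ law. The spectrum is of order $1/f$ if and only if the mean number of undominated elements of a random sample stays bounded. We also determine, up to constant factors, all the spectra that competition can produce. If the mean population grows as $n^\gamma$, the possible exponents are exactly $1+\gamma\le a\le\min(1+2\gamma,2)$.
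\end{abstract}

\pacs{05.40.-a, 05.45.Tp, 02.50.Ey, 89.75.Da}
\maketitle

\section{Introduction}

Power spectra that grow at low frequencies as $S(f)\sim1/f^a$ are met in systems as different as conductors \cite{WEI88}, astronomical sources \cite{PRE78} and the human heart \cite{PEN93}. The exponent varies from one system to another, but values near $a=1$ are remarkably frequent. The classical explanation regards the signal as a superposition of relaxation processes, each with a Lorentzian spectrum \cite{ZIE50,DUT81}. It gives $a=1$ when the relaxation rates are evenly spread on a logarithmic scale, but this spread has to be assumed. Self-organized criticality \cite{BAK87} and reversible Markov chains with suitable eigenvalues \cite{ERL07} are two of the attempts to obtain it from a dynamics. Ideally, a mechanism should also explain why the value $a=1$ is special and when it fails.

A very economical mechanism was proposed by Varotsos, Sarlis and Skordas \cite{VAR07} in the frame of natural time, where events are indexed by their order of occurrence \cite{VAR02}. Independent random numbers are drawn one after the other, and each of them removes all the smaller numbers that have survived so far. The number $\epsilon_n$ of survivors after $n$ draws showed a spectrum close to $1/f$ and a detrended fluctuation analysis (DFA) \cite{PEN94} exponent close to one. These findings were later confirmed by averaging over many runs \cite{VAR07B}, and the model was applied to heart rate variability \cite{SAR09}. The distribution of $\epsilon_n$ at one instant is known exactly \cite{VAR07B}, being that of the number of records \cite{REN62}. The evidence on the spectrum in \cite{VAR07,VAR07B} is numerical. Moreover, the model assumes that any two competitors can be ranked. This is not so when they have several traits, occupy different niches, or can only be compared with a finite resolution.

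Records in partially ordered sets have a literature of their own, see \cite{GOL89}. For Pareto dominance, the variance of the number of maxima or records has been evaluated for cubes \cite{BAI98} and simplices \cite{HWA10}, and the number of records broken by a new record has been studied in \cite{FIL21}. Records with an additive or multiplicative margin are treated in \cite{GOU07,ELI05}. For a total order, the survivors of an infinite Poisson past form a scale-invariant Poisson process (see \cite{GNE26} for a recent use). To our knowledge, these works do not determine the temporal correlations of the surviving population under a general order.

The present paper has two aims. The first (Section~2) is to calculate the spectrum exactly for any partial order and any distribution of the draws. The second (Section~3) is to find out which spectra can occur. We show that $1/f$ is the lower edge of the whole class, give necessary and sufficient conditions for reaching it, and describe everything that lies above it. Explicit examples are worked out in Section~4. All the results are analytical. We write $\omega=2\pi f$, and $\langle\cdot\rangle$ for the ensemble average. The notation $A\lesssim B$ means $A\le CB$ with a constant $C$ that may depend on the model, and $A\asymp B$ means $A\lesssim B\lesssim A$.

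\section{The model and its exact spectrum}

\subsection{Description of the model}

Let $\eta_1,\eta_2,\ldots$ be independent draws from a probability measure $\mu$. Let $\succ$ (``dominates'') be a measurable strict partial order, i.e., a transitive relation for which $x\succ x$ never holds. We write $x\parallel y$ if neither of $x,y$ dominates the other, which includes the case $x=y$.

The population is initially empty. At step $n$, all the members dominated by $\eta_n$ are removed and $\eta_n$ is added, equal draws being counted separately. The signal is the population size
\begin{equation}
\epsilon_n=\#\{1\le k\le n:\ \eta_j\nsucc\eta_k\ \mbox{for all}\ k<j\le n\}.
\end{equation}
The number $K_n=1+\epsilon_{n-1}-\epsilon_n$ of members removed at step $n$ will be called the avalanche size. The model of \cite{VAR07} corresponds to real draws with a continuous distribution and the usual order.

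Let $U_x=\{z:z\succ x\}$ be the set of the enemies of $x$, and put
\begin{equation}
\fl u_x=\mu(U_x),\qquad q_x=1-u_x,\qquad w_{xy}=\mu(U_x\cap U_y),\qquad v_{xy}=\mu(U_x\cup U_y).
\end{equation}
Our only assumption is that no member is immortal, i.e., $u_x>0$ for almost all $x$. The central quantity is
\begin{equation}\label{h}
h(y)=1+\int_{x\parallel y}\frac{w_{xy}}{u_x v_{xy}}\,\mu(\rmd x).
\end{equation}
It measures the extent to which $y$ shares its enemies with members that cannot be compared with it.

The process $\epsilon_n$ is not stationary. We therefore define its spectrum as the limit of the averaged periodogram, and consider also its structure function:
\begin{eqnarray}
S(\omega)=\lim_{N\to\infty}\frac1N\Big\langle\Big|\sum_{n=1}^N(\epsilon_n-\langle\epsilon_n\rangle)\rme^{\rmi\omega n}\Big|^2\Big\rangle,\qquad 0<\omega\le\pi,\label{Sdef}\\
D(\tau)=\lim_{n\to\infty}\langle(\epsilon_{n+\tau}-\epsilon_n)^2\rangle,\qquad\tau=1,2,\ldots
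\end{eqnarray}
Since $\langle\epsilon_n\rangle$ increases with $n$, summation by parts shows that the subtraction of the mean in (\ref{Sdef}) is immaterial when $\langle\epsilon_N\rangle=o(N^{1/2})$.

\begin{theorem}\label{T1}
For every partial order and every $\mu$ as above, both limits exist in $(0,\infty]$. With $s=2\sin(\omega/2)$, they are
\begin{eqnarray}
S(\omega)=\int h(y)\,k_\omega(u_y)\,\mu(\rmd y),\qquad k_\omega(u)=\frac{2-u}{u^2+(1-u)s^2},\label{S}\\
D(\tau)=2\int h(y)\,\frac{1-q_y^\tau}{u_y}\,\mu(\rmd y).\label{D}
\end{eqnarray}
They are finite if and only if $B=\int h\,\rmd\mu$ is finite. The limiting variance of the avalanche size is $2B$.
\end{theorem}

Thus the spectrum is a superposition of discrete-time Lorentzians whose weights are all positive. This does not follow from detailed balance, since the population grows one member at a time but shrinks by avalanches.

For the model of \cite{VAR07}, $h=1$ and $u$ is uniformly distributed on $(0,1)$. Equation (\ref{S}) then reduces to
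\begin{equation}\label{total}
\fl\int_0^1\frac{(1+q)\,\rmd q}{1-2q\cos\omega+q^2}=\frac{\pi-\omega}{2}\cot\frac\omega2+\ln\Big(2\sin\frac\omega2\Big)\sim\frac\pi\omega=\frac1{2f}\qquad(\omega\to0).
\end{equation}

\subsection{Analytical procedure}

Extend the draws to all integer times, and let $V_n$ be the set of all $k\le n$ such that $\eta_k$ has survived until time $n$. For a function $g$, put $X_n(g)=\sum_{k\in V_n}g(\eta_k)$. We call $g$ \emph{truncated} if it is bounded and vanishes on $\{u<\delta\}$ for some $\delta>0$. The formulae (\ref{m1}) and (\ref{m2}) below hold for truncated functions, and also for nonnegative ones.

A draw $x$ survives $j$ steps with probability $q_x^j$. Summing over its age gives
\begin{equation}\label{m1}
\langle X_n(g)\rangle=\int\frac{g}{u}\,\rmd\mu.
\end{equation}
Next consider an older draw $x$ and a younger draw $y$. Both survive if and only if three conditions hold: $y\nsucc x$, the draws between them avoid $U_x$, and the draws after $y$ avoid $U_x\cup U_y$. The sums over the lengths of the two intervals give $1/u_x$ and $1/v_{xy}$. Adding the two orders of arrival, we find
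\begin{eqnarray}
\fl\langle X_n(g_1)X_n(g_2)\rangle=\int\frac{g_1g_2}{u}\,\rmd\mu\nonumber\\
+\int\!\!\int g_1(x)g_2(y)\left[\frac{{\bf 1}\{y\nsucc x\}}{u_xv_{xy}}+\frac{{\bf 1}\{x\nsucc y\}}{u_yv_{xy}}\right]\mu(\rmd x)\mu(\rmd y).\label{m2}
\end{eqnarray}
Counting pairs is the usual route to the variance of the number of maxima \cite{BAI98,HWA10}. What matters here is the following cancellation.

If $x\succ y$, transitivity gives $U_x\subset U_y$, hence $v_{xy}=u_y$, and the bracket equals $1/(u_xu_y)$. The same holds if $y\succ x$. So \emph{comparable members are exactly uncorrelated}. If $x\parallel y$, the identity $u_x+u_y=v_{xy}+w_{xy}$ shows that the bracket exceeds $1/(u_xu_y)$ by $w_{xy}/(u_xu_yv_{xy})$. Therefore, for truncated complex functions,
\begin{equation}\label{cov}
\fl{\rm Cov}\big(X_n(g_1),X_n(g_2)\big)=\int\frac{g_1\bar g_2}{u}\,\rmd\mu+\int\!\!\int_{x\parallel y}\frac{g_1(x)\bar g_2(y)\,w_{xy}}{u_xu_yv_{xy}}\,\mu(\rmd x)\mu(\rmd y).
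\end{equation}

Let $f_\delta$ be the indicator of $\{u\ge\delta\}$, and let $h_\delta$ be defined by (\ref{h}) with the integral restricted to $u_x\ge\delta$. Given the draws up to time $0$, the mean of $X_\tau(f_\delta)$, $\tau\ge0$, is $X_0(q^\tau f_\delta)$ plus a constant. Hence
\begin{equation}\label{corr}
{\rm Cov}\big(X_0(f_\delta),X_\tau(f_\delta)\big)=\int f_\delta\,h_\delta\,\frac{q^{|\tau|}}{u}\,\rmd\mu.
\end{equation}
Since $\sum_{\tau\in\mathbb Z}q^{|\tau|}\rme^{\rmi\omega\tau}=u\,k_\omega(u)$, this proves (\ref{S}) and (\ref{D}) for the stationary truncated signal. Appendix~A completes the proof by passing to the actual signal, which is not truncated and starts from an empty population.

\section{The spectra that competition can produce}

\subsection{Basic estimates}

Define the distribution functions
\begin{equation}
F(r)=\mu\{u\le r\},\qquad G(r)=\int_{u\le r}h\,\rmd\mu\ \ge\ F(r),
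\end{equation}
which are constant for $r\ge1$, and the transform
\begin{equation}\label{R}
R(\omega)=\int\frac{\rmd G(u)}{u^2+\omega^2}=\int_0^\infty\frac{2r\,G(r)}{(r^2+\omega^2)^2}\,\rmd r.
\end{equation}
For $0\le u\le1$ and $0<\omega\le\pi$ we have $(u^2+s^2)/5\le u^2+(1-u)s^2\le u^2+s^2$ and $2\omega/\pi\le s\le\omega$. Consequently
\begin{equation}\label{SR}
\frac{F(\omega)}{2\omega^2}\le R(\omega)\le S(\omega)\le25R(\omega).
\end{equation}

Let $p_j=\int q^j\,\rmd\mu$, and let $M_n$ be the mean number of undominated elements among $n$ independent draws. Then
\begin{equation}\label{M}
\fl\langle\epsilon_n\rangle=\sum_{j=0}^{n-1}p_j\ \ge\ M_n=np_{n-1}=n(n-1)\int_0^1F(r)(1-r)^{n-2}\,\rmd r\ \ge\ \frac{nF(1/n)}{\rme}
\end{equation}
for $n\ge2$. The last step uses $q^{n-1}\ge1/\rme$ for $u\le1/n$.

\begin{lemma}\label{L1}
We have $p_j\ge1/(j+1)$, and $F(r)\ge r$ for $0\le r\le1$.
\end{lemma}

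\noindent{\it Proof.} Every finite sample has an undominated element, so $M_{j+1}\ge1$, which is the first claim. Suppose that $c=r-F(r)>0$. The set $A=\{u>r\}$ then has positive measure, and $\mu(U_x\cap A)\ge u_x-F(r)>c$ for every $x\in A$. The model with $\mu$ conditioned on $A$ would have $p_j\le(1-c)^j$ for all $j$, which contradicts the first claim. \hfill$\square$

\medskip
In particular $R(\omega)\to\infty$ as $\omega\to0$. If $B<\infty$, the range $u>\delta$ contributes a bounded amount to $S$ and to $R$. On the range $u\le\delta$, the ratio of $k_\omega(u)$ to $2/(u^2+\omega^2)$ is $1+O(\delta+\omega^2)$. Hence $S(\omega)\sim2R(\omega)$.

Suppose, in addition, that $G(r)\sim Cr^b\ln^c(1/r)$ as $r\to0$, with $0<b<2$. Substituting $r=\omega t$ in (\ref{R}) and using dominated convergence gives the standard Abelian relation
\begin{equation}\label{abel}
S(\omega)\sim\frac{\pi b}{\sin(\pi b/2)}\,\frac{G(\omega)}{\omega^2}\qquad(\omega\to0).
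\end{equation}

For upper bounds we use $w_{xy}\le\min(u_x,u_y)$ and $v_{xy}\ge\max(u_x,u_y)$, which give
\begin{equation}\label{ker}
\frac{w_{xy}}{u_xv_{xy}}\le\frac{u_y}{\max(u_x,u_y)^2}.
\end{equation}

\begin{lemma}\label{L2}
Let $r_j=2^{-j}$ and $\mu_j=\mu\{r_j/2<u\le r_j\}$ for $j\ge0$. With an absolute constant $C$,
\begin{equation}\label{dyad}
\sum_{j\ge0}\frac{\mu_j}{r_j^2+\omega^2}\le S(\omega)\le C\sum_{j\ge0}\frac{\mu_j+\mu_j^2/r_j}{r_j^2+\omega^2}.
\end{equation}
In particular, if $F(r)\lesssim r^{1-\beta}$ with $0\le\beta<1/2$, then $S(\omega)\lesssim\omega^{-1-2\beta}$.
\end{lemma}

\noindent{\it Proof.} The lower bound follows from (\ref{SR}) and $h\ge1$. The term $1$ in (\ref{h}) gives the terms linear in $\mu_j$ in the upper bound. By (\ref{ker}), the integral in (\ref{h}) contributes to $R$ at most $16\sum_{j,k}t_{jk}$, where
\[
t_{jk}=\frac{\mu_j\mu_k\,r_k}{\max(r_j,r_k)^2\,(r_k^2+\omega^2)}.
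\]
Put $b_j=\mu_j[r_j(r_j^2+\omega^2)]^{-1/2}$. The ratio $(r_j^2+\omega^2)/(r_k^2+\omega^2)$ is at most $1$ if $r_j\le r_k$, and at most $r_j^2/r_k^2$ otherwise. In both cases $t_{jk}\le2^{-|j-k|/2}b_jb_k$. Since $2b_jb_k\le b_j^2+b_k^2$, the double sum is at most $6\sum_jb_j^2$, which proves (\ref{dyad}). The last claim follows from $\sum_jr_j^{1-2\beta}/(r_j^2+\omega^2)\asymp\omega^{-1-2\beta}$. \hfill$\square$

\subsection{The $1/f$ lower bound and when it is reached}

\begin{theorem}\label{T2}
Every model satisfies
\begin{eqnarray}
D(\tau)\ge2\langle\epsilon_\tau\rangle\ge2\sum_{k=1}^\tau\frac1k,\label{floorD}\\
S(\omega)\ge\frac2s\arctan\frac1s-\frac12\ln\Big(1+\frac1{s^2}\Big)\sim\frac\pi\omega\qquad(\omega\to0).\label{floorS}
\end{eqnarray}
For any given $\tau\ge2$, the two ends of (\ref{floorD}) are equal if and only if two independent draws are almost surely comparable.
\end{theorem}

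\noindent{\it Proof.} Inequality (\ref{floorD}) follows from (\ref{D}), since $h\ge1$, $(1-q^\tau)/u=\sum_{j<\tau}q^j$ and $p_j\ge1/(j+1)$. Equality for some $\tau\ge2$ forces $p_1=1/2$, while $2p_1-1$ is the probability that $\eta_1\parallel\eta_2$. Conversely, if this probability vanishes, then $h=1$ almost everywhere and $M_n=1$ for all $n$, so equality holds.

For (\ref{floorS}), note that $k_\omega(u)\ge(2-u)/(u^2+s^2)$, which decreases with $u$. Because $F(r)\ge r$, the integral of the latter function against $\rmd F$ is at least its integral against $\rmd u$ on $(0,1)$. This is the stated bound. \hfill$\square$

\medskip
The model of \cite{VAR07} is therefore the least noisy of the whole class, and by (\ref{total}) the amplitude $\pi$ is optimal. Whether another model reaches this lower edge is decided by the static quantity $M_n$ alone.

\begin{theorem}\label{T3}
As $\omega\to0$ and $n\to\infty$:
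\begin{itemize}
\item[(a)] $S(\omega)=\omega^{-1+o(1)}$ if and only if $M_n=n^{o(1)}$;
\item[(b)] $S(\omega)\asymp1/\omega$ if and only if $M_n$ is bounded;
\item[(c)] $S(\omega)\sim\pi/\omega$ if and only if $M_n\to1$.
\end{itemize}
\end{theorem}

\noindent{\it Proof.} Let $0\le\beta<1/2$. By (\ref{M}), the bounds $M_n\lesssim n^\beta$ and $F(r)\lesssim r^{1-\beta}$ are equivalent. By Lemma~\ref{L2}, they imply $S\lesssim\omega^{-1-2\beta}$. By (\ref{SR}), they are implied by $S\lesssim\omega^{-1-\beta}$. In view of (\ref{floorS}) and $M_n\ge1$, taking $\beta=0$ gives (b), and taking all small $\beta>0$ gives (a). Part (c) is proved in Appendix~B. \hfill$\square$

\subsection{All the attainable spectra}

\begin{theorem}\label{T4}
Let $T$ be a finite positive function on $(0,\pi]$. There exists a model with $S\asymp T$ on $(0,\pi]$ if and only if $T\asymp T_0$ for a function $T_0$ such that
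\begin{itemize}
\item[(i)] $T_0$ is nonincreasing;
\item[(ii)] $\omega^2T_0(\omega)$ is nondecreasing and tends to $0$ as $\omega\to0$;
\item[(iii)] $T_0(\omega)\gtrsim1/\omega$.
\end{itemize}
\end{theorem}

\noindent{\it Proof.} For the necessity, take $T_0=R$. Properties (i) and (ii) follow from (\ref{R}), because $\rmd G$ is a finite measure without an atom at $0$. Property (iii) follows from (\ref{SR}) and Lemma~\ref{L1}.

For the sufficiency, we first represent $T_0$ by Lorentzians, using a standard argument on quasi-concave functions (cf.\ \cite{BER76}). Let $\phi(t)=tT_0(\sqrt t)$ for $0<t\le1$, and $\phi(t)=\phi(1)$ for $t\ge1$. By (i) and (ii), $\phi(t)\le\phi(t_0)(1+t/t_0)$ for all $t$ and $t_0$. So the least concave majorant $\hat\phi$ obeys $\phi\le\hat\phi\le2\phi$. It vanishes at $0+$ and equals $\phi(1)$ for $t\ge1$. Hence
\[
\hat\phi(t)=\int_{(0,1]}\min(t,t')\,\rho(\rmd t'),\qquad\int t'\rho(\rmd t')=\phi(1),
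\]
where $\rho=-\rmd\hat\phi'$. Now use $\min(t,t')\asymp tt'/(t+t')$, and collect the mass of $t'\rho(\rmd t')$ on $r_j<\sqrt{t'}\le2r_j$ into a number $g_j$. This gives
\begin{equation}\label{Tsum}
T(\omega)\asymp\sum_{j\ge1}\frac{g_j}{r_j^2+\omega^2}
\end{equation}
for $\omega\le1$, and also on $[1,\pi]$, where both sides are $\asymp1$. After multiplying all the $g_j$ by one constant, we may assume that $\sum_jg_j\le1/2$.

Define $m_j\ge0$ by $m_j+m_j^2/r_j=g_j$, and construct the following \emph{predator--prey order}.
\begin{itemize}
\item The predators are the points of $(0,c)$, where $c=1-\sum_jm_j\ge1/2$. They carry the Lebesgue measure, and $t\succ t'$ when $t<t'$.
\item The prey are atoms $z_1,z_2,\ldots$ with masses $m_1,m_2,\ldots$ They dominate nothing, and $t\succ z_j$ when $t<r_j$.
\end{itemize}
This relation is transitive, and $u_{z_j}=r_j$. The term $x=z_j$ in (\ref{h}) gives $h(z_j)\ge1+m_j/r_j$. Thus $\rmd G$ has an atom of size at least $g_j$ at $r_j$, and $S\gtrsim T$.

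On the other hand, $\mu_j\le r_j+m_j$ (with $m_0=g_0=0$), so that $\mu_j+\mu_j^2/r_j\le3r_j+2g_j$. Lemma~\ref{L2} and (iii) then give $S\lesssim1/\omega+T\lesssim T$. \hfill$\square$

\medskip
All exponents $1\le a<2$ thus occur as pure power laws up to constants, and $a=2$ occurs with a logarithmic correction. No finite spectrum has $a<1$ or $a>2$.

\subsection{Growth of the population and the spectral exponent}

We say that a model has growth exponent $\gamma$ if $\langle\epsilon_n\rangle=n^{\gamma+o(1)}$, and spectral exponent $a$ if $S(\omega)=\omega^{-a+o(1)}$.

\begin{theorem}\label{T5}
Let a model have growth exponent $\gamma\in[0,1]$ and a finite spectrum (the latter is automatic if $\gamma<1/2$). Then every limit point $a$ of $\ln S(\omega)/\ln(1/\omega)$ as $\omega\to0$ satisfies
\begin{equation}\label{tri}
1+\gamma\le a\le\min(1+2\gamma,\,2).
\end{equation}
Conversely, every pair $(\gamma,a)$ in this triangle is the pair of exponents of some model.
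\end{theorem}

\noindent{\it Proof.} By (\ref{M}), $F(r)\lesssim r^{1-\beta}$ for every $\beta>\gamma$. If $\gamma<1/2$, Lemma~\ref{L2} shows that $S$ is finite and $a\le1+2\gamma$. The bound $a\le2$ follows from $R(\omega)\le B/\omega^2$.

The lower bound for $\gamma=0$ is contained in (\ref{floorS}). For $\gamma>0$, fix $\delta>0$ and put $n=\lceil m^{1+\delta}\rceil$. Since $p_j$ decreases, $\langle\epsilon_n\rangle\le\langle\epsilon_m\rangle+np_m$. Since also $\langle\epsilon_m\rangle=o(\langle\epsilon_n\rangle)$, we obtain $p_m\ge m^{(1+\delta)(\gamma-1)+o(1)}$. The inequalities $q^m\le\rme^{-mu}\le1/(1+m^2u^2)$ give $R(1/m)\ge m^2p_m$. Using the monotonicity of $R$ and letting $\delta\to0$, we find $a\ge1+\gamma$.

We now construct the models. Note first that $\langle\epsilon_n\rangle\asymp\int\rmd F(u)/(u+1/n)$. Hence $F(r)=r^{1-\gamma+o(1)}$ implies that the growth exponent is $\gamma$.

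\emph{Lower edge.} Let a draw fall into niche $i=1,2,\ldots$ with probability $c_i$. Each niche is a copy of the model of \cite{VAR07}, and members of different niches are incomparable. They have no common enemies, so $h=1$ and $G(r)=F(r)=\sum_i\min(c_i,r)$. Choose a single niche for $\gamma=0$, $c_i\propto i^{-1/\gamma}$ for $0<\gamma<1$, and $c_i\propto1/[i\ln^2(i+1)]$ for $\gamma=1$. In each case $F(r)=r^{1-\gamma+o(1)}$, and (\ref{R}) gives the exponents $(\gamma,1+\gamma)$.

\emph{Upper edge.} For $0\le\gamma'\le1/2$, take the predator--prey order with $m_j=c'r_j^{1-\gamma'}/j$, where $c'$ is small enough for $\sum_jm_j\le1/2$. Then $F(r)=r^{1-\gamma'+o(1)}$. Since $\sum_jm_j^2/r_j<\infty$, the spectrum is finite by Lemma~\ref{L2}. Moreover,
\[
R(r_j)\ge\frac{m_j^2}{2r_j^3}=r_j^{-1-2\gamma'+o(1)}.
\]
Together with the upper bound already proved, this gives the exponents $(\gamma',1+2\gamma')$.

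\emph{The remaining points.} Given $(\gamma,a)$ in the triangle, put $\gamma'=(a-1)/2\le\gamma$. Draw with equal probabilities from the lower-edge model with $\gamma$ and the upper-edge model with $\gamma'$, members of different models being incomparable. This halves every $u$ and leaves $h$ unchanged. Thus $F(r)=[F_1(2r)+F_2(2r)]/2$, and similarly for $G$. The exponents of the mixture are $\max(\gamma,\gamma')=\gamma$ and $\max(1+\gamma,a)=a$. \hfill$\square$

\medskip
The triangle has the vertices $(0,1)$, $(1/2,2)$ and $(1,2)$. Its first vertex accounts for the robustness of $a=1$. Any population that grows more slowly than every power of $n$ has this exponent, whatever the details of the competition.

The same conclusions hold for DFA. In Appendix~C we show that, whenever $B<\infty$, the DFA fluctuation function of a single long run obeys $F_{\rm DFA}^2(L)\asymp L\,S(1/L)$ for every detrending order. Hence $\alpha_{\rm DFA}=(1+a)/2$ whenever $a$ exists.

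\section{Explicit examples}

\subsection{Competition with a finite resolution}

We keep the exponential density $\rme^{-x}$, $x>0$, used in \cite{VAR07}, but require the winner to have a margin. The sets $U_x$ are then nested, so (\ref{ker}) is an equality.

For an additive margin, let $z\succ x$ when $z>x+\Delta$. Then $u_x=\rme^{-x-\Delta}$ and $F(r)=\rme^\Delta r$ for small $r$. For $y\ge\Delta$, each of the intervals $(y-\Delta,y)$ and $(y,y+\Delta)$ contributes $\rme^\Delta-1$ to (\ref{h}). By (\ref{abel}),
\begin{equation}
S(\omega)\sim\frac{\pi\rme^\Delta(2\rme^\Delta-1)}{\omega}.
\end{equation}
The $1/f$ law survives, and its amplitude can take any value above the minimum $\pi$.

For a multiplicative margin, let $z\succ x$ when $z>\kappa x$, with $\kappa>1$. Now $u_x=\rme^{-\kappa x}$ and $F(r)=r^{1/\kappa}$, so $\gamma=1-1/\kappa$. Integration over $y/\kappa\le x\le\kappa y$ in (\ref{h}) yields
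\begin{equation}
h(y)=\frac{2\kappa\,\rme^{(\kappa-1)y}-\rme^{-(\kappa-1)^2y/\kappa}}{2\kappa-1}.
\end{equation}
The density of $G$ is therefore asymptotic to $2u^{2/\kappa-2}/(2\kappa-1)$ as $u\to0$, and
\begin{equation}
S(\omega)\sim\frac{2\pi}{(2\kappa-1)\,|\cos(\pi/\kappa)|}\;\omega^{-(3-2/\kappa)},\qquad1<\kappa<2.
\end{equation}
A single parameter thus moves the original model along the upper edge $a=1+2\gamma$, through all the exponents between $1$ and $2$. For $\kappa\ge2$, the limiting avalanche variance and the spectrum are infinite.

\subsection{Competition in several traits}

Let each member have $d\ge2$ traits, and let $z\succ x$ when $z$ is better in all of them.

Suppose first that the traits are independent and continuous. We may take them uniform on $(0,1)$, smaller values being better. Then $u_y=\prod_iy_i$ and $F(r)\sim r\ln^{d-1}(1/r)/(d-1)!$.

In (\ref{h}) substitute $x_i=t_iy_i$. Suppose that $k$ of the $t_i$ are below $1$, with product $\sigma$, and that the others have product $1/\sigma'$. Then $w_{xy}=\sigma u_y$, $u_x=\sigma u_y/\sigma'$ and $v_{xy}=(1+\sigma/\sigma'-\sigma)u_y$. The only remaining dependence on $y$ is through the restrictions $t_i<1/y_i$. If we drop them, $h(y)$ increases to
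\begin{equation}
\fl h_d=1+\sum_{k=1}^{d-1}{d\choose k}\int_0^1\!\!\int_0^1\frac{\ln^{k-1}(1/\sigma)\,\ln^{d-k-1}(1/\sigma')}{(k-1)!\,(d-k-1)!}\,\frac{\rmd\sigma\,\rmd\sigma'}{\sigma+\sigma'-\sigma\sigma'}.
\end{equation}
This is finite because $\sigma+\sigma'-\sigma\sigma'\ge\sqrt{\sigma\sigma'}$.

Thus $h\le h_d$, and $h(y)\to h_d$ as $\max_iy_i\to0$. For fixed $\delta>0$, the set $\{u\le r,\ y_i>\delta\}$ has measure $O(r\ln^{d-2}(1/r))=o(F(r))$. Hence $G(r)\sim h_dF(r)$, and
\begin{equation}
S(\omega)\sim\frac{\pi h_d}{(d-1)!}\,\frac{\ln^{d-1}(1/\omega)}{\omega},\qquad h_2=1+\frac{\pi^2}3.
\end{equation}
The same double integrals appear in the variance of the number of maxima in a $(d+1)$-dimensional cube \cite{BAI98}. Independent traits therefore preserve $a=1$ but add a logarithmic factor.

A trade-off between the traits changes the exponent itself. Let $\mu$ be uniform on the simplex $x_i\ge0$, $\sum_ix_i\le1$, larger values now being better, and put $\zeta_x=1-\sum_ix_i$. Then $u_x=\zeta_x^d$ and $F(r)\asymp r^{1/d}$.

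If $x$ and $y$ have a common enemy, then $\|x-y\|_1\le\zeta_x+\zeta_y$. So, for $l=0,1,\ldots$, the points $x$ with $w_{xy}>0$ and $\zeta_x\le2^l\zeta_y$ have measure $\lesssim2^{ld}u_y$. Split the integral (\ref{h}) according to the least such $l$. By (\ref{ker}), the integrand on the $l$th part is $\lesssim2^{-2ld}/u_y$. Summing over $l$ shows that $h$ is bounded, and so
\begin{equation}
S(\omega)\asymp\omega^{-(2-1/d)}.
\end{equation}
These models lie on the lower edge $a=1+\gamma$. In particular, two traits with a trade-off give $1/f^{3/2}$ noise.

\section{Conclusions}

For competitive evolution in natural time, with independent draws and an arbitrary partial order, we have shown the following. (a) The spectrum is given exactly by (\ref{S}). (b) The totally ordered model of \cite{VAR07} minimizes the fluctuations, and its $1/f$ law is the lower edge of the class. (c) A spectrum of order $1/f$ appears precisely when the mean number of undominated elements of a sample is bounded. (d) The attainable spectra are, up to constants, those of Theorem~\ref{T4}, and the attainable exponents fill the triangle (\ref{tri}).

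These results also limit the use of the mechanism. Within the class considered here, the population size cannot describe a signal with $a<1$ or $a>2$. We have not treated correlated draws, and we make no claim about the electric field data discussed in \cite{VAR07}.

\appendix

\section{Completion of the proof of Theorem~\ref{T1}}

We use a martingale decomposition, a standard tool for Fourier transforms of random sequences (e.g., \cite{PEL10}). Put
\[
K_n^*=\sum_{k\in V_{n-1}}{\bf 1}\{\eta_n\succ\eta_k\},\qquad\Lambda_n=\sum_{k\in V_{n-1}}u_{\eta_k}.
\]
By (\ref{m1}), both have mean $1$. By (\ref{m2}) and $u_x+u_y\le2v_{xy}$, we have $\langle\Lambda_n^2\rangle\le3$. For a bounded complex function $g$, define
\begin{equation}\label{xi}
\xi_n(g)=g(\eta_n)-\int g\,\rmd\mu-\sum_{k\in V_{n-1}}\big({\bf 1}\{\eta_n\succ\eta_k\}-u_{\eta_k}\big)g(\eta_k).
\end{equation}
The sum converges absolutely almost surely, and $\xi_n(g)$ has mean zero given the earlier draws. Furthermore,
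\begin{equation}\label{dom}
|\xi_n(g)|\le(2+K_n^*+\Lambda_n)\sup|g|.
\end{equation}
The same bound holds if the sum in (\ref{xi}) is restricted to any subset of $V_{n-1}$.

\emph{The variance of $\xi$.} For truncated $g$ we have
\begin{equation}\label{rec}
X_n(g)=X_{n-1}(qg)+\int g\,\rmd\mu+\xi_n(g).
\end{equation}
By stationarity, $\langle|\xi_0(g)|^2\rangle={\rm Var}\,X_0(g)-{\rm Var}\,X_0(qg)$.

Fix $\omega$ and let $g_\omega=1/(1-q\rme^{\rmi\omega})$. This function is bounded and satisfies
\begin{eqnarray*}
(1-q_xq_y)\,g_\omega(x)\bar g_\omega(y)=g_\omega(x)+\bar g_\omega(y)-1,\\
(1-q^2)|g_\omega|^2=2\,{\rm Re}\,g_\omega-1=u\,k_\omega(u)\ge0.
\end{eqnarray*}
Inserting these identities in (\ref{cov}), whose kernel is symmetric, gives
\begin{equation}\label{xivar}
\langle|\xi_0(f_\delta g_\omega)|^2\rangle=\int f_\delta\,h_\delta\,k_\omega(u)\,\rmd\mu.
\end{equation}
As $\delta\to0$, the right side increases to $S^*=\int h\,k_\omega(u)\,\rmd\mu$, while $\xi_0(f_\delta g_\omega)\to\xi_0(g_\omega)$ almost surely.

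If $\langle K_0^{*2}\rangle<\infty$, dominated convergence with (\ref{dom}) gives $\langle|\xi_0(g_\omega)|^2\rangle=S^*<\infty$. If $\langle K_0^{*2}\rangle=\infty$, we use ${\rm Re}\,g_\omega\ge1/2$, which implies
\[
K_0^*/2\le|\xi_0(g_\omega)|+(2+\Lambda_0)\sup|g_\omega|.
\]
Then $\langle|\xi_0(g_\omega)|^2\rangle=\infty$, and $S^*=\infty$ by Fatou's lemma.

For fixed $\omega$, the function $k_\omega$ lies between two positive constants. So the conditions $S^*<\infty$, $B<\infty$ and $\langle K_0^{*2}\rangle<\infty$ are equivalent.

\emph{The periodogram.} Let $\xi_j'$ be defined by (\ref{xi}) with the sum restricted to $k\ge1$. Relation (\ref{rec}), with $\xi'$ in place of $\xi$, holds for the actual finite population and every bounded $g$. Iterating it gives $\epsilon_n-\langle\epsilon_n\rangle=\sum_{j=1}^n\xi_j'(q^{n-j})$. Therefore
\[
\sum_{n=1}^N(\epsilon_n-\langle\epsilon_n\rangle)\rme^{\rmi\omega n}=\sum_{j=1}^N\rme^{\rmi\omega j}\,\xi_j'(g_{\omega,N-j}),
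\]
where $g_{\omega,m}=[1-(q\rme^{\rmi\omega})^{m+1}]g_\omega$. The terms on the right are martingale differences. Hence the averaged periodogram in (\ref{Sdef}) equals
\[
\frac1N\sum_{j=1}^NA(j,N-j),\qquad A(j,m)=\langle|\xi_j'(g_{\omega,m})|^2\rangle.
\]

After a shift of time, $\xi_j'(g_{\omega,m})$ becomes $\xi_0(g_{\omega,m})$ with the sum restricted to $k>-j$. We have $|g_{\omega,m}|\le2|g_\omega|$, and $g_{\omega,m}\to g_\omega$ wherever $u>0$. So this variable converges almost surely to $\xi_0(g_\omega)$ as $j,m\to\infty$.

If $B<\infty$, then (\ref{dom}) shows that $A(j,m)$ is bounded and tends to $S^*$. If $B=\infty$, Fatou's lemma shows that it tends to infinity. In both cases the average over $j$ tends to $S^*$, which proves (\ref{S}).

\emph{The structure function.} The variable $X_\tau(f_\delta)-X_0(f_\delta)$ converges almost surely, as $\delta\to0$, to $\tau-\sum_{j=1}^\tau K_j^*$. The variable $\epsilon_{n+\tau}-\epsilon_n$, shifted back by $n$ steps, has the same limit as $n\to\infty$. Both are bounded in modulus by $\tau+\sum_{j=1}^\tau K_j^*$.

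If $B<\infty$, their second moments have the same limit, and (\ref{corr}) gives (\ref{D}). If $B=\infty$, then $D(\tau)=\infty$ by Fatou's lemma, and the right side of (\ref{D}) is infinite too. Finally, the case $\tau=1$ shows that the limiting variance of $K_n$ is $2B$. \hfill$\square$

\section{The models with the minimal amplitude}

To prove Theorem~\ref{T3}(c), we show that each of its two conditions is equivalent to $F(r)/r\to1$.

Suppose that $F(r)/r\not\to1$. By Lemma~\ref{L1}, there are $\delta\in(0,1)$ and a sequence $t_i\to0$ with $F(t_i)\ge(1+2\delta)t_i$. Then $F(r)-r\ge\delta t_i$ on $[t_i,(1+\delta)t_i]$, and $F(r)-r\ge0$ on all of $[0,1]$. By (\ref{M}),
\begin{equation}\label{excess}
M_n-1=n(n-1)\int_0^1[F(r)-r](1-r)^{n-2}\,\rmd r,
\end{equation}
and this stays away from $0$ along $n=\lceil1/t_i\rceil$. Similarly, (\ref{R}) and $G\ge F$ give
\[
2\omega R(\omega)\ge2\arctan\frac1\omega+\int_0^1\frac{4\omega r\,[F(r)-r]}{(r^2+\omega^2)^2}\,\rmd r.
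\]
Along $\omega=t_i$ the last term is at least $4\delta^2/25$. Since $S$ is either infinite or asymptotic to $2R$, the relation $S\sim\pi/\omega$ fails as well.

Now suppose that $F(r)/r\to1$. Then (\ref{excess}) gives $M_n\to1$. By (\ref{abel}), it remains to show that $G(r)-F(r)=o(r)$.

Choose $C$ such that $F(r)\le Cr$ for all $r$. Then $\int\psi\,\rmd F\le C\int_0^\infty\psi(u)\,\rmd u$ for every nonincreasing $\psi\ge0$. Together with (\ref{ker}), this gives $h\le1+2C$. It also shows that, for any $\lambda\ge1$, the points with $u_x>\lambda u_y$ contribute at most $2C/\lambda$ to $h(y)$.

The set $\{u\le r\}$ contains all the enemies of its members, since $z\succ x$ implies $u_z\le u_x$. The measure of the incomparable pairs inside it is therefore
\[
I(r)=F(r)^2-2\int_0^ru\,\rmd F(u)=o(r^2).
\]
Split the double integral $G(r)-F(r)$ into three parts: the pairs with $u_y\le r/\lambda$, the other pairs with $u_x>\lambda u_y$, and the rest. In the last part, $u_x,u_y\le\lambda r$ and the integrand is at most $\lambda/r$. We obtain
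\[
G(r)-F(r)\le2CF(r/\lambda)+\frac{2C}\lambda F(r)+\frac\lambda rI(\lambda r)\le\frac{4C^2r}\lambda+o(r).
\]
Since $\lambda$ is arbitrary, the proof is complete. \hfill$\square$

\section{Detrended fluctuation analysis}

Assume that $B<\infty$ and fix a detrending order $\ell\ge1$. In each of the consecutive windows of length $L$, DFA subtracts from the partial sums of $\epsilon_n$ their orthogonal projection $P$ on the polynomials of degree at most $\ell$. Because $P$ reproduces linear functions, the mean square residual in a window is a fixed quadratic form of the increments $1-K_n$ in that window.

Let $K_n^{(m)}$ be the part of $K_n^*$ due to the members born in the preceding $m$ steps. For $n>m$ we have $K_n^{(m)}\le K_n\le K_n^*$. By the ergodic theorem, almost surely,
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N(K_n^*-K_n)^2\le\langle(K_0^*-K_0^{(m)})^2\rangle.
\]
The right side tends to $0$ as $m\to\infty$. We may therefore replace $K_n$ by $K_n^*$ in the average over the windows. A second use of the ergodic theorem shows that this average converges almost surely to its stationary mean, which we denote by $F_{\rm DFA}^2(L)$.

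By Appendix~A, the sequence $1-K_n^*$ is the mean-square limit of the increments of $X_n(f_\delta)$. By (\ref{corr}) and monotone convergence, its spectral density is $s^2S(\omega)$. The usual frequency representation of DFA \cite{HEN00,KIY15} then reads
\begin{equation}
F_{\rm DFA}^2(L)=\frac1\pi\int_0^\pi\frac{S(\omega)}{s^2}\,W_L(\omega)\,\rmd\omega,\qquad W_L(\omega)=\frac{\|(1-P)e_\omega\|^2}{L},
\end{equation}
where $e_\omega=(\rme^{\rmi\omega k})_{k=1}^L$. Indeed, summing the increments $\rme^{\rmi\omega k}$ twice gives $e_\omega/(1-\rme^{-\rmi\omega})^2$ plus a linear function.

Taylor's formula gives $W_L(\omega)\le\min\{1,(\omega L)^4\}$, and (\ref{R}) gives
\[
R(\omega)\le R(1/L)\max\{1,(\omega L)^{-2}\}.
\]
Integrating, we find $F_{\rm DFA}^2(L)\lesssim LR(1/L)$.

For the reverse bound, let $\omega=\theta/L$ with $1\le\theta\le2$. As $L\to\infty$, $W_L(\omega)$ converges uniformly in $\theta$ to the squared distance in $L^2[0,1]$ between $\rme^{\rmi\theta t}$ and the polynomials of degree at most $\ell$. This distance is positive and continuous in $\theta$. On the same interval, $R(\omega)\ge R(1/L)/4$ and $s^{-2}\ge L^2/4$. Hence $F_{\rm DFA}^2(L)\gtrsim LR(1/L)$ for large $L$, and (\ref{SR}) gives $F_{\rm DFA}^2(L)\asymp L\,S(1/L)$. \hfill$\square$

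\end{document}
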